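\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{\bf The Treewidth of Graph Products\\ up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham and Wood asked for the treewidth of the strong product of two arbitrary graphs up to a constant factor, and whether it is at most a constant times the treewidth of their cartesian product. We answer both questions. For either product, the treewidth is given up to an absolute constant factor by a formula involving two numbers attached to a bramble in each factor: its order and the size of its smallest element. Moreover, $\tw(G\boxtimes H)+1\leq 4(\tw(G\cp H)+1)$ and $\pw(G\boxtimes H)+1\leq 3(\pw(G\cp H)+1)$, and neither constant can be lowered to $2$. For direct products, we show that $\tw(G\times H)=\Omega(\tw(G)\tw(H))$, and we determine the treewidth up to a constant factor whenever one factor has bounded degree.
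\end{abstract}

\section{Introduction}
Hickingbotham and Wood~\cite{HW} characterised the pairs of monotone graph classes whose cartesian, strong or direct product has bounded treewidth. They also gave lower bounds, and asked three quantitative questions.
\begin{compactenum}[(Q1)]
\item Can $\tw(G\boxtimes H)$ be determined up to a constant factor?
\item As a step towards this, is $\tw(G\boxtimes H)=\Omega(\tw(G)\tw(H))$?
\item Is $\tw(G\boxtimes H)=O(\tw(G\cp H))$?
\end{compactenum}
Kaul~\cite{Kaul} recently settled (Q2), improving bounds from \cite{HW,KOY}.

\begin{thm}[\cite{Kaul}]\label{Kaul}
For all graphs $G$ and $H$,
\begin{align*}
\tw(G\boxtimes H)+1&\geq(\tw(G)+1)(\tw(H)+1),\\
\tw(G\cp H)+1&\geq\tfrac12(\tw(G)+1)(\tw(H)+1),\\
\pw(G\boxtimes H)+1&\geq(\pw(G)+1)(\pw(H)+1).
\end{align*}
\end{thm}

Products of two paths show that no bound in terms of $\tw(G)$ and $\tw(H)$ alone can answer (Q1). This paper answers (Q1) and (Q3). Our results are as follows.

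\textbf{Treewidth of cartesian and strong products:} For a bramble $\B$, let $\ord(\B)$ be its order and let $\vv(\B)$ be the number of vertices in a smallest element. Define
\[\Lambda_\vv(G,H):=\max_{\A,\B}\ \min\{\ord(\A)\,\vv(\B),\ \ord(\B)\,\vv(\A)\},\]
where $\A$ and $\B$ range over the non-empty brambles of $G$ and $H$ respectively. Our main result is that for all graphs $G$ and $H$,
\[\tfrac1{16}\Lambda_\vv(G,H)\leq\tw(G\cp H)+1\leq\tw(G\boxtimes H)+1\leq24\,\Lambda_\vv(G,H).\]
Thus all that matters about a factor is how large the elements of a bramble of each order can be. Theorem~\ref{Main} gives this for any number of factors.

\textbf{Cartesian versus strong products:} The formula already answers (Q3). A separate argument, based on entropy, gives a much better constant and also handles pathwidth (Theorem~\ref{Compare}):
\[\tw(G\boxtimes H)+1\leq4(\tw(G\cp H)+1),\qquad \pw(G\boxtimes H)+1\leq3(\pw(G\cp H)+1).\]
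Theorem~\ref{Kaul} suggests that the right constant might be $2$. We disprove this for both parameters (Proposition~\ref{NotTwo}).

\textbf{Treewidth of direct products:} Define $\Lambda_\tau$ like $\Lambda_\vv$, but measure bramble elements by their vertex cover number. For graphs $G$ and $H$ that each have an edge, and $\Delta:=\min\{\Delta(G),\Delta(H)\}$, Theorem~\ref{Direct} states that
\[\tfrac1{144}\max\{\Lambda_\tau(G,H),\ \tw(G)\tw(H)\}-1\leq\tw(G\times H)\leq24(\Delta+1)\Lambda_\tau(G,H).\]
This is a quantitative form of the characterisation for direct products in \cite{HW}.

Besides \cite{HW,Kaul,KOY}, lower bounds on the treewidth of products were given by Wood~\cite{Wood} for highly connected factors. The closest precursor to our formula is due to Benjamini, Schramm and Tim\'ar~\cite[Section~3]{BST}. They determined, up to a constant factor, the size of a smallest balanced separator of $G\cp H$ by a minimum of the same shape. As they note, this gives no upper bound for subgraphs that are not products, so it does not bound treewidth from above. Our lower bounds adapt their argument with two random vertices.

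\subsection{Preliminaries}
Graphs are finite, simple and non-empty, and $[d]:=\{1,\dots,d\}$. Each product of $G_1,\dots,G_d$ has vertex set $V(G_1)\times\dots\times V(G_d)$. Distinct vertices are adjacent in the \emph{strong product} ($\boxtimes$) if they are equal or adjacent in every coordinate; in the \emph{cartesian product} ($\cp$) if they are adjacent in one coordinate and equal in the others; and in the \emph{direct product} ($\times$) if they are adjacent in every coordinate. Let $\pi_i$ be the projection onto $V(G_i)$.

For a tree $T$, a \emph{$T$-decomposition} of $G$ is a family of \emph{bags} $(W_s\subseteq V(G):s\in V(T))$ such that every edge lies in a bag, and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is $\max_s|W_s|-1$. The \emph{treewidth} $\tw(G)$ and \emph{pathwidth} $\pw(G)$ are the least possible widths over all trees and all paths respectively. The treewidth is attained by a tree of maximum degree at most $3$, as is seen by splitting nodes.

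For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]:=A\cup N(A)$. Let $\vv(A):=|A|$, and let $\tau(A)$ be the minimum size of a vertex cover of $G[A]$. We call $A$ \emph{connected} if it is non-empty and $G[A]$ is connected. Sets $A$ and $B$ \emph{touch} if $N[A]\cap B\neq\emptyset$. A \emph{bramble} $\B$ is a family of pairwise touching connected sets. A set \emph{hits} $\B$ if it meets every element, and $\ord(\B)$ is the least size of such a set.

\begin{thm}[\cite{ST}]\label{Duality}
The maximum order of a bramble in $G$ equals $\tw(G)+1$.
\end{thm}

If $S$ does not hit $\B$, then the elements of $\B$ that avoid $S$ lie in one component of $G-S$, whose vertex set we denote by $\B(S)$. If $S$ hits $\B$, let $\B(S):=\emptyset$. For $w\in\{\vv,\tau\}$ and $\B\neq\emptyset$, let $w(\B):=\min\{w(B):B\in\B\}$. Define
\[\Lambda_w(G_1,\dots,G_d):=\max_{\B_1,\dots,\B_d}\ \min_{i\in[d]}\ \ord(\B_i)\prod_{j\neq i}w(\B_j),\]
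where $\B_i$ ranges over the non-empty brambles of $G_i$.

We use the following standard separator lemma; see \cite{RS}.

\begin{lem}\label{Separator}
For every random vertex $z$ of a graph $F$ and integer $r\geq2$, there is a set $S$ of at most $(r-1)(\tw(F)+1)$ vertices such that each component of $F-S$ contains $z$ with probability at most $1/r$. In particular, two independent copies of $z$ lie in a common component of $F-S$ with probability at most $1/r$.
\end{lem}
\begin{proof}
Root an optimal tree-decomposition. While the remaining vertices have total probability greater than $1/r$, take a deepest node such that the remaining vertices in the bags of its subtree have probability greater than $1/r$. Add its bag to $S$ and discard all these vertices. This happens at most $r-1$ times.
\end{proof}

\section{Treewidth of Cartesian and Strong Products}

\subsection{Lower Bound}
We first turn a bramble with large elements into a well spread probability distribution that is hard to separate. Part (b) is used in Section~\ref{SecDirect}. The starting point is the known fact that minimum hitting sets of brambles are well linked; see \cite{Reed}.

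\begin{lem}\label{Spread}
Let $\B$ be a bramble of order $k\geq1$ in a graph $G$.
\begin{compactenum}[\rm(a)]
\item There is a random vertex $x$ such that for all $v\in V(G)$ and $S\subseteq V(G)$,
\[\Pr(x=v)\leq1/\vv(\B)\quad\text{and}\quad\Pr(x\notin\B(S))\leq2|S|/k.\]
\item If $\tau(\B)\geq1$ and $t:=\max\{\tau(\B),k\}$, then there is a random edge $e$ such that for all $v\in V(G)$ and $S\subseteq V(G)$,
\[\Pr(v\in e)\leq2/t\quad\text{and}\quad\Pr(e\not\subseteq\B(S))\leq3|S|/k.\]
\end{compactenum}
\end{lem}
\begin{proof}
Let $Z$ be a set of $k$ vertices that hits $\B$. For every $S$, the set $S\cup(Z\cap\B(S))$ also hits $\B$, so $|Z\setminus\B(S)|\leq|S|$. Suppose that $P$ is a random path in $G$ that ends in $Z$ and contains each vertex with probability at most $1/k$. If its first vertex $x$ is not in $\B(S)$, then $P$ meets $S\cup(Z\setminus\B(S))$. Hence
\begin{equation}\label{Escape}
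\Pr(x\notin\B(S))\leq2|S|/k.
\end{equation}

To find such a path, view $G$ as a network in which every vertex has capacity $1/k$, edges may be used freely in both directions, and the sinks are the vertices of $Z$. We attach sources below. A \emph{cut} is a set of vertices meeting every source--sink path. If every cut has capacity at least $1$, then the max-flow min-cut theorem gives a random source--sink path that contains each vertex with probability at most its capacity.

(a) For each $v\in V(G)$, add a source $v'$ of capacity $1/\vv(\B)$ and an arc $v'v$. Consider a cut, and let $S$ be its intersection with $V(G)$. If $|S|<k$, then some $B\in\B$ avoids $S$. Since $B$ is connected and meets $Z$, the cut contains $v'$ for all $v\in B$. So every cut has capacity at least $1$. The resulting random path begins $x',x$, and $x$ is as required by \eqref{Escape}.

(b) For each $v\in V(G)$, add a source $v''$ and a vertex $v'$, both of capacity $1/t$. Add the arc $v'v$, and an arc $u''v'$ for each neighbour $u$ of $v$. Given a cut, let $S$ be its intersection with $V(G)$, and let $C$ be the set of all $v$ such that $v'$ or $v''$ is in the cut. As in (a), $C$ contains a vertex cover of $G[B]$ for every $B\in\B$ that avoids $S$. Thus $|S|\geq k$ or $|C|\geq\tau(\B)$. Since $\tau(\B)\geq1$, it also follows that $S\cup C$ hits $\B$, so $|S|+|C|\geq k$. Whether $t=\tau(\B)$ or $t=k$, the cut has capacity at least $|S|/k+|C|/t\geq1$.

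The resulting random path begins $u'',x',x$. Let $e:=ux$. Then $\Pr(v\in e)\leq2/t$. If $e\not\subseteq\B(S)$, then $x\notin\B(S)$ or $u\in S$. By \eqref{Escape}, this has probability at most $2|S|/k+|S|/t\leq3|S|/k$.
\end{proof}

The next proof follows the method of \cite{BST}, with Lemma~\ref{Spread} in place of the uniform distribution.

\begin{lem}\label{Lower}
For all $d\geq2$ and graphs $G_1,\dots,G_d$,
\[\tw(G_1\cp\cdots\cp G_d)+1\geq\tfrac1{8d}\Lambda_\vv(G_1,\dots,G_d).\]
\end{lem}
\begin{proof}
Let $F:=G_1\cp\cdots\cp G_d$, and let $\B_1,\dots,\B_d$ attain $\Lambda:=\Lambda_\vv(G_1,\dots,G_d)$. Choose $x_i$ and $y_i$ according to Lemma~\ref{Spread}(a) for $\B_i$, with all $2d$ choices independent. For $0\leq i\leq d$, let $z_i:=(y_1,\dots,y_i,x_{i+1},\dots,x_d)$. By Lemma~\ref{Separator}, there is a set $S$ with $|S|\leq\tw(F)+1$ such that $z_0$ and $z_d$ lie in a common component of $F-S$ with probability at most $\frac12$.

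Let $S_i:=\{v\in V(G_i):(y_1,\dots,y_{i-1},v,x_{i+1},\dots,x_d)\in S\}$. This random set is independent of $x_i$ and $y_i$, and $\E|S_i|\leq|S|/\prod_{j\neq i}\vv(\B_j)$. Hence
\[\Pr\big(\{x_i,y_i\}\not\subseteq\B_i(S_i)\big)\leq\frac{4\,\E|S_i|}{\ord(\B_i)}\leq\frac{4|S|}{\Lambda}.\]
If $x_i,y_i\in\B_i(S_i)$, then $F-S$ contains a path from $z_{i-1}$ to $z_i$. The union bound therefore gives $\frac12\leq4d|S|/\Lambda$.
\end{proof}

\subsection{Upper Bound}
The idea is to confine a bramble of the product to smaller and smaller boxes, cutting one factor at a time. Each time we cut a factor, we double the size of cut allowed in it. The cost of the earlier cuts is then dominated by that of the latest one. We set up the argument so that it also applies to direct products.

Let $\C$ be a non-empty bramble in $G_1\boxtimes\dots\boxtimes G_d$. Each $\pi_i$ maps connected sets to connected sets and touching sets to touching sets. A \emph{box} is a set $Q=A_1\times\dots\times A_d$ where each $A_i$ is connected in $G_i$. Let $\C[Q]:=\{C\in\C:C\subseteq Q\}$, and call $Q$ \emph{occupied} if $\C[Q]\neq\emptyset$. Every element of $\C$ is connected and touches every occupied box. So if $Q$ is occupied, then
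\begin{equation}\label{Boundary}
\text{every element of $\C\setminus\C[Q]$ meets }(N[A_1]\times\dots\times N[A_d])\setminus Q.
\end{equation}

Fix $w\in\{\vv,\tau\}$ and $\gamma\geq1$. Given a box, write $a_i:=w(A_i)$ and $s_i:=|N(A_i)|$. Say that $\C$ is \emph{$(w,\gamma)$-bounded} if every occupied box $Q$ satisfies the following.
\begin{compactenum}[(B1)]
\item $\ord(\C\setminus\C[Q])\leq\gamma\big(\prod_i(a_i+s_i)-\prod_ia_i\big)$.
\item $\ord(\{C\in\C[Q]:\pi_i(C)\cap S\neq\emptyset\})\leq\gamma|S|\prod_{j\neq i}a_j$ for all $i\in[d]$ and $S\subseteq V(G_i)$.
\item $\ord(\C[Q])\leq\gamma\prod_ia_i$.
\end{compactenum}

\begin{lem}\label{Upper}
Let $d\geq2$ and suppose that $\Lambda:=\Lambda_w(G_1,\dots,G_d)\geq1$. Then every $(w,\gamma)$-bounded bramble $\C$ in $G_1\boxtimes\dots\boxtimes G_d$ has order at most $12d\gamma\Lambda$.
\end{lem}
\begin{proof}
Suppose that $\ord(\C)>12d\gamma\Lambda$. A \emph{state} consists of a box $Q$ and positive integers $k_1,\dots,k_d$ such that:
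\begin{compactenum}[(i)]
\item $\ord(\C[Q])>4d\gamma\Lambda$;
\item each $G_i$ has a bramble $\B_i$ with $\ord(\B_i)\geq k_i$ and $w(\B_i)=a_i$;
\item $s_i\leq2k_i$ and $s_i\prod_{j\neq i}a_j\leq4\Lambda$ for each $i\in[d]$.
\end{compactenum}
A state exists: let $A_i$ be the vertex set of the component of $G_i$ that contains $\pi_i(C)$ for all $C\in\C$, and take $\B_i:=\{A_i\}$ and $k_i:=1$. Here $\C[Q]=\C$ and $s_i=0$. By (ii), every state has $k_i\leq|V(G_i)|$. So we may choose a state that maximises $\sum_ik_i$.

Let $a:=\prod_ia_i$. By (i) and (B3), $a>4d\Lambda$. By (iii), $s_i/a_i\leq4\Lambda/a$. Since $\exp(x)-1\leq\frac74x$ for $x\in[0,1]$,
\[\prod_i(a_i+s_i)-a\leq a\big(\exp(4d\Lambda/a)-1\big)\leq7d\Lambda.\]
Thus (B1) improves (i) to
\begin{equation}\label{Slack}
\ord(\C[Q])\geq\ord(\C)-7d\gamma\Lambda>5d\gamma\Lambda.
\end{equation}

By (ii) and the definition of $\Lambda$, there is an index $i$ such that
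\begin{equation}\label{Cheap}
k_i\prod_{j\neq i}a_j\leq\Lambda.
\end{equation}
For each $S\subseteq V(G_i)$ with $|S|<2k_i$, let $\C_S:=\{C\in\C[Q]:\pi_i(C)\cap S=\emptyset\}$. By (B2), \eqref{Slack} and \eqref{Cheap},
\[\ord(\C_S)>5d\gamma\Lambda-2\gamma\Lambda\geq4d\gamma\Lambda.\]
In particular, $\C_S\neq\emptyset$. The sets $\pi_i(C)$ with $C\in\C_S$ lie in a single component of $G_i[A_i\setminus S]$; let $A_S$ be its vertex set. Each $A_S$ contains the projection of an element of $\C$, so these sets pairwise touch. As $A_S$ avoids $S$, they form a bramble in $G_i$ of order at least $2k_i$.

Choose $S$ to minimise $w(A_S)$. Replace $A_i$ by $A_S$ and $k_i$ by $2k_i$. We claim that the result is a state. The new box contains every element of $\C_S$, giving (i). The bramble just constructed gives (ii). Since $N(A_S)\subseteq N(A_i)\cup S$, we have $|N(A_S)|\leq4k_i$, which with \eqref{Cheap} gives (iii) for the index $i$. For the other indices, (iii) persists because $w(A_S)\leq w(A_i)$. This contradicts the maximality of $\sum_ik_i$.
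\end{proof}

We now answer (Q1).

\begin{thm}\label{Main}
For all $d\geq2$ and graphs $G_1,\dots,G_d$, with $\Lambda:=\Lambda_\vv(G_1,\dots,G_d)$,
\[\frac{\Lambda}{8d}\leq\tw(G_1\cp\cdots\cp G_d)+1\leq\tw(G_1\boxtimes\dots\boxtimes G_d)+1\leq12d\,\Lambda.\]
\end{thm}
\begin{proof}
The first inequality is Lemma~\ref{Lower}, and the second holds since the cartesian product is a subgraph of the strong product. Every non-empty bramble in the strong product is $(\vv,1)$-bounded: use the hitting set in \eqref{Boundary} for (B1), the set $Q\cap\pi_i^{-1}(S)$ for (B2), and $Q$ itself for (B3). Since $\Lambda\geq1$, the third inequality follows from Lemma~\ref{Upper} and Theorem~\ref{Duality}.
\end{proof}

Up to constant factors, earlier lower bounds arise from particular brambles. If $\B$ has order $t=\tw(G)+1$, then the sets $\B(S)$ with $|S|<t/2$ form a bramble whose order and element sizes are at least $t/2$. This yields the treewidth bounds in Theorem~\ref{Kaul}. If deleting fewer than $k$ vertices from $G$ always leaves a component with more than half of the vertices, then these components form a bramble of order at least $k$. This yields bounds in terms of separators and connectivity, as in \cite{HW,Wood}.

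For equal factors the formula simplifies, because the minimum of two numbers is at most their geometric mean.

\begin{cor}
For every graph $G$, both $\tw(G\cp G)+1$ and $\tw(G\boxtimes G)+1$ are $\Theta(\max_\B\ord(\B)\,\vv(\B))$, where $\B$ ranges over the non-empty brambles of $G$.
\end{cor}

\section{Cartesian versus Strong Products}
Throughout this section, $F:=G\cp H$ and $F^+:=G\boxtimes H$, with common vertex set $V$. We write $N$ and $N^+$ for neighbourhoods in $F$ and $F^+$. For disjoint $A,B\subseteq V$, let $\nu(A,B)$ be the size of a largest matching of $F^+$ between $A$ and $B$.

\subsection{Separations}
The key lemma says that a separator of $F$ can be enlarged to a separator of $F^+$ of at most twice the size. The resampling step in its proof is a standard device for information inequalities, as in the work of Zhang and Yeung~\cite{ZY}.

\begin{lem}\label{Entropy}
If $A,B\subseteq V$ do not touch in $F$, then $\nu(A,B)\leq|V\setminus(A\cup B)|$.
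\end{lem}
\begin{proof}
Write $h$ for Shannon entropy. Recall that
\begin{equation}\label{Submod}
h(\alpha,\beta)+h(\beta,\gamma)\geq h(\alpha,\beta,\gamma)+h(\beta),
\end{equation}
with equality when $\alpha$ and $\gamma$ are conditionally independent given $\beta$.

Suppose that $A_0\subseteq A$ is matched to $B_0\subseteq B$ in $F^+$, where $|A_0|=|B_0|=m\geq1$. Call a random quadruple $\sigma=(x,y,x',y')$ \emph{admissible} if $(x,y)$ is uniform on $A_0$, $(x',y')$ is uniform on $B_0$, and always $xx'\in E(G)$ and $yy'\in E(H)$. No edge of the matching is in $F$, so a uniformly random edge of the matching is admissible. By compactness, we may take $\sigma$ to be admissible with maximum entropy.

Form a new quadruple by sampling $(x',y)$, and then sampling $x$ and $y'$ independently from their conditional distributions given $(x',y)$. This preserves the distributions of the triples $(x,y,x')$ and $(y,x',y')$. Each of the four conditions for admissibility concerns only one of these triples, so the new quadruple is admissible. Maximality and the equality case of \eqref{Submod} give the first inequality below. The second follows in the same way by conditioning on $(x,y')$, and the last two are instances of \eqref{Submod}:
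\begin{align*}
h(\sigma)+h(x',y)&\geq h(x,y,x')+h(y,x',y'),\\
h(\sigma)+h(x,y')&\geq h(x,y,y')+h(x,x',y'),\\
h(x,y,x')+h(x,y,y')&\geq h(\sigma)+h(x,y),\\
h(y,x',y')+h(x,x',y')&\geq h(\sigma)+h(x',y').
\end{align*}
Summing gives $h(x',y)+h(x,y')\geq2\log m$. Each of $(x',y)$ and $(x,y')$ is adjacent in $F$ to both $(x,y)\in A$ and $(x',y')\in B$, and therefore lies in $S:=V\setminus(A\cup B)$. Hence $2\log|S|\geq2\log m$.
\end{proof}

We need to enlarge all the separators of a decomposition consistently. For this we use the canonical deficient sets of Dulmage and Mendelsohn~\cite{DM}.

\begin{lem}\label{Core}
One can assign to each $A\subseteq V$ a subset $A^\circ\subseteq A$ such that:
\begin{compactenum}[\rm(a)]
\item $|A\setminus A^\circ|\leq|N(A)|$;
\item if $A\subseteq B$, then $A^\circ\subseteq B^\circ$;
\item if $A$ and $B$ do not touch in $F$, then $A^\circ$ and $B^\circ$ do not touch in $F^+$.
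\end{compactenum}
\end{lem}
\begin{proof}
For disjoint $A,B\subseteq V$ and $X\subseteq A$, let $\delta_B(X):=|X|-|N^+(X)\cap B|$. By the defect form of Hall's theorem, $\max_{X\subseteq A}\delta_B(X)=|A|-\nu(A,B)$. Call $X$ \emph{$(A,B)$-optimal} if it attains this maximum.

\textbf{Claim:} Let $(A,B)$ and $(A',B')$ be pairs of disjoint sets with $A\subseteq A'$ and $B\supseteq B'$. If $X$ is an inclusion-minimal $(A,B)$-optimal set and $X'$ is any $(A',B')$-optimal set, then $X\subseteq X'$.

Otherwise $\delta_B(X\cap X')<\delta_B(X)$, and so
\[|X\setminus X'|>\big|(N^+(X)\setminus N^+(X\cap X'))\cap B\big|\geq\big|(N^+(X)\setminus N^+(X'))\cap B'\big|.\]
Then $\delta_{B'}(X\cup X')>\delta_{B'}(X')$. This contradiction proves the claim.

Let $A^\circ$ be an inclusion-minimal $(A,V\setminus N[A])$-optimal set. By Lemma~\ref{Entropy}, $|A^\circ|\geq|A|-\nu(A,V\setminus N[A])\geq|A|-|N(A)|$, which is (a). The claim gives (b). For (c), let $Y$ be $(B,A)$-optimal and let $X:=A\setminus N^+(Y)$. Then $X$ and $Y$ do not touch in $F^+$, so
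\[\delta_B(X)\geq|A|-|N^+(Y)\cap A|-|B\setminus Y|=|A|-|B|+\delta_A(Y)=|A|-\nu(A,B).\]
Thus $X$ is $(A,B)$-optimal. Since $B\subseteq V\setminus N[A]$ and $A\subseteq V\setminus N[B]$, the claim gives $A^\circ\subseteq X$ and $B^\circ\subseteq Y$.
\end{proof}

\subsection{Pathwidth and Treewidth}
\begin{lem}\label{Decomp}
Let $T$ be a tree and let $(W_s:s\in V(T))$ be a $T$-decomposition of $F$. Then $F^+$ has a $T$-decomposition $(W^+_s:s\in V(T))$ with $W_s\subseteq W_s^+$ and $|W^+_s|\leq(\deg_T(s)+1)|W_s|$ for every node $s$.
\end{lem}
\begin{proof}
For adjacent nodes $s$ and $t$, let $T_{st}$ be the node set of the component of $T-st$ containing $t$. Let $A_{st}$ be the set of vertices that appear only in bags indexed by $T_{st}$. For fixed $s$, the sets $A_{st}$ partition $V\setminus W_s$, and $N(A_{st})\subseteq W_s$. Also, $A_{st}$ and $A_{ts}$ do not touch in $F$. Define
\[W_s^+:=V\setminus\bigcup_{t:\,st\in E(T)}A_{st}^\circ.\]
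Then $W_s\subseteq W^+_s$, and Lemma~\ref{Core}(a) gives the bound on $|W_s^+|$.

For $v\in V$, let $T_v:=\{s:v\in W_s^+\}$, which is non-empty. We claim that
\begin{equation}\label{Side}
v\in A^\circ_{st}\quad\text{if and only if}\quad T_v\subseteq T_{st}.
\end{equation}
Suppose that $v\in A_{st}^\circ$. For a node $r\notin T_{st}$, let $r'$ be the next node on the path from $r$ to $t$. Then $A_{st}\subseteq A_{rr'}$, so $v\in A^\circ_{rr'}$ by Lemma~\ref{Core}(b), and $r\notin T_v$. Conversely, if $T_v\subseteq T_{st}$, then $s\notin T_v$, so $v\in A^\circ_{st'}$ for some $t'$. We have just shown that $T_v\subseteq T_{st'}$, which forces $t'=t$.

By \eqref{Side}, for each node $s\notin T_v$, the set $T_v$ lies in one component of $T-s$. So $T_v$ induces a subtree. If $T_u\cap T_v=\emptyset$, then $T_u\subseteq T_{st}$ and $T_v\subseteq T_{ts}$ for some edge $st$. Then $u\in A_{st}^\circ$ and $v\in A_{ts}^\circ$, so $uv\notin E(F^+)$ by Lemma~\ref{Core}(c). Hence every edge of $F^+$ lies in a bag.
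\end{proof}

Applying Lemma~\ref{Decomp} to trees of maximum degree at most $3$, and to paths, answers (Q3) and its pathwidth analogue.

\begin{thm}\label{Compare}
For all graphs $G$ and $H$,
\[\tw(G\boxtimes H)+1\leq4(\tw(G\cp H)+1)\quad\text{and}\quad\pw(G\boxtimes H)+1\leq3(\pw(G\cp H)+1).\]
\end{thm}

Kaul~\cite{Kaul} showed that $\pw(G\cp H)+1\geq\frac12(\tw(G)+1)(\pw(H)+1)$. Theorems~\ref{Kaul} and~\ref{Compare} allow pathwidth in both factors.

\begin{cor}
For all graphs $G$ and $H$, $\pw(G\cp H)+1\geq\frac13(\pw(G)+1)(\pw(H)+1)$.
\end{cor}

A single separator grows by a factor of at most $2$, by Lemma~\ref{Entropy} and K\H{o}nig's theorem. The next example shows that whole decompositions can need more.

\begin{prop}\label{NotTwo}
There are graphs $G$ and $H$ with $\tw(G\boxtimes H)+1>2(\pw(G\cp H)+1)$. Hence neither constant in Theorem~\ref{Compare} can be replaced by $2$.
\end{prop}
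\begin{proof}
Let $M$ be a large integer. Let $X=X_1\cup X_2\cup X_3$ and $Y=Y_1\cup Y_2\cup Y_3$ be cliques, each partitioned into parts of sizes $M^2,M^2,2M^2$. Obtain $G$ from $X$ by adding disjoint cliques $U_1,U_2,U_3$ of sizes $4M,29M,29M$, and making $U_i$ complete to $X_i$. Obtain $H$ from $Y$ by adding disjoint cliques $Z_1,Z_2,Z_3$ of sizes $6M,29M,7M$, and making $Z_j$ complete to $Y_j$. Write $X_{12}:=X_1\cup X_2$, and likewise for other unions. It suffices to show that
\[\tw(F^+)+1\geq16M^4+29M^3\quad\text{and}\quad\pw(F)\leq8M^4+14M^3+O(M^2).\]

\emph{Lower bound.} In $F^+$, the sets $X\times Y$, $P_i:=U_i\times Y$ and $Q_j:=X\times Z_j$ are cliques. Moreover, $P_i$ is complete to $X_i\times Y$, and $Q_j$ is complete to $X\times Y_j$. So we obtain a bramble by taking the singletons in $X\times Y$, together with the connected sets that meet $P_2$ and meet either all three $P_i$ or all three $Q_j$. Suppose that a set $W$ hits this bramble and has fewer than $29M^3$ vertices outside $X\times Y$.

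The set $U_i\times Y_j\subseteq P_i$ is complete to $X_i\times Z_j\subseteq Q_j$. Let $J$ be the bipartite graph on the six cliques $P_i,Q_j$ in which $P_iQ_j$ is an edge if $W$ contains neither of these two sets. These eighteen sets are pairwise disjoint, and a non-edge $P_iQ_j$ accounts for at least $c_{ij}M^3$ vertices of $W$, where
\[(c_{ij})=\begin{pmatrix}4&4&7\\6&29&7\\12&29&14\end{pmatrix}.\]
Thus $P_2$, $Q_2$ and $P_3$ lie in one component of $J$. The vertices outside $W$ in the cliques of this component form a connected set that meets each of those cliques. This set is not in the bramble, so the component omits exactly $\{P_1,Q_1\}$, $\{P_1,Q_3\}$ or $\{P_1,Q_1,Q_3\}$. The non-edges leaving it then have total weight $4+7+6+12$, $4+4+7+14$ or $4+6+12+7+14$ respectively. Each total is at least $29$, a contradiction. Since every hitting set contains $X\times Y$, Theorem~\ref{Duality} gives the lower bound.

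\emph{Upper bound.} Partition $V$ into
\begin{align*}
S&:=(X_{12}\times Y_3)\cup(X_3\times Y_{12})\cup(U_{123}\times Z_{123}),\\
A&:=(X_{12}\times Y_{12})\cup(U_{12}\times Y)\cup(X\times Z_{12}),\\
B&:=(X_3\times Y_3)\cup(U_3\times Y)\cup(X\times Z_3).
\end{align*}
Then $|S|=8M^4+O(M^2)$, and $A$ and $B$ do not touch in $F$. We give path-decompositions of $F[S\cup B]$ and $F[S\cup A]$ that start with the bag $S$, and so can be joined there. Each is described by adding and deleting vertices. A vertex is deleted only after all its neighbours in the subgraph concerned have appeared.

For $F[S\cup B]$:
\begin{compactenum}
\item Add the $14M^3$ vertices of $X_{12}\times Z_3$.
\item For each $y\in Y_3$ in turn, add $X_3\times\{y\}$ and delete $X_{12}\times\{y\}$.
\item For each $y\in Y_{12}$ in turn, add $U_3\times\{y\}$ and delete $X_3\times\{y\}$.
\item The bag now has size $4M^4+O(M^3)$. Add the remaining $O(M^3)$ vertices.
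\end{compactenum}

For $F[S\cup A]$, fix $Y'\subseteq Y_1$ with $|Y'|=6M$:
\begin{compactenum}
\item Add the $14M^3+O(M^2)$ vertices of $(U_1\times Y_3)\cup((X_2\cup U_{12})\times Y')$.
\item For each $x\in X_1$ in turn, add $\{x\}\times Y_{12}$ and delete $\{x\}\times Y_3$.
\item For each $x\in X_{13}$ in turn, add $\{x\}\times Z_1$ and delete $\{x\}\times Y'$.
\item For each $y\in Y_1\setminus Y'$ in turn, add $(X_2\cup U_{12})\times\{y\}$ and delete $X_{13}\times\{y\}$.
\item The bag now has size $6M^4+O(M^3)$. Add the remaining $M^4+O(M^3)$ vertices.
\end{compactenum}
Every turn adds $O(M^2)$ vertices and, as $M$ is large, deletes at least as many. So every bag has size at most $8M^4+14M^3+O(M^2)$.
\end{proof}

\section{Treewidth of Direct Products}\label{SecDirect}
A walk in a direct product must move in both coordinates at once. Edges of the factors therefore take over the role of vertices, and we need brambles without singletons.

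\begin{lem}\label{NoSingletons}
Every graph $G$ with an edge has a bramble of order at least $\tw(G)$ whose elements each have at least two vertices.
\end{lem}
\begin{proof}
Let $\B$ be a bramble of order $\tw(G)+1$. The sets $\B(S)$ with $|S|<\tw(G)$ form a bramble of order at least $\tw(G)$. Since $S\cup\B(S)$ hits $\B$, we have $|\B(S)|\geq2$.
\end{proof}

\begin{lem}\label{DirectLower}
Let $\A$ and $\B$ be brambles in $G$ and $H$, of orders $k\geq1$ and $\ell\geq1$, with $\tau(\A),\tau(\B)\geq1$. Let $s:=\max\{\tau(\A),k\}$ and $t:=\max\{\tau(\B),\ell\}$. Then
\[\tw(G\times H)+1\geq\tfrac1{144}\min\{kt,\ell s\}.\]
\end{lem}
\begin{proof}
Let $F:=G\times H$ and $\lambda:=\min\{kt,\ell s\}$. Using Lemma~\ref{Spread}(b), independently choose edges $e_1,e_2$ of $G$ and $f_1,f_2$ of $H$. For $i\in[2]$, let $z_i$ be an independent uniform choice among the four vertices of $e_i\times f_i$. By Lemma~\ref{Separator}, there is a set $S$ with $|S|\leq3(\tw(F)+1)$ such that $z_1$ and $z_2$ lie in a common component of $F-S$ with probability at most $\frac14$.

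Let $S_1:=\pi_1(S\cap(V(G)\times f_1))$ and $S_2:=\pi_2(S\cap(e_2\times V(H)))$. Then $\E|S_1|\leq2|S|/t$ and $\E|S_2|\leq2|S|/s$. Let $\mathcal E$ be the event that $e_1,e_2\subseteq\A(S_1)$ and $f_1,f_2\subseteq\B(S_2)$. Since $S_1$ is independent of $(e_1,e_2)$ and $S_2$ is independent of $(f_1,f_2)$,
\[1-\Pr(\mathcal E)\leq\frac{6\,\E|S_1|}{k}+\frac{6\,\E|S_2|}{\ell}\leq\frac{24|S|}{\lambda}.\]

Suppose that $\mathcal E$ holds. Starting at $z_1$, move the first coordinate through $\A(S_1)$ to $e_2$, while the second alternates between the ends of $f_1$. Then move the second coordinate through $\B(S_2)$ to $f_2$, while the first alternates between the ends of $e_2$. This is a walk in $F-S$ from $z_1$ to $e_2\times f_2$. The set $e_2\times f_2$ avoids $S$ and induces a perfect matching. So at least two of its four vertices lie in the component of $F-S$ containing $z_1$. Hence $\frac12\Pr(\mathcal E)\leq\frac14$, which gives $|S|\geq\lambda/48$.
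\end{proof}

\begin{lem}\label{DirectUpper}
Let $\C$ be a non-empty bramble in $G\times H$ whose elements each have at least two vertices. Then, as a bramble in $G\boxtimes H$, it is $(\tau,\Delta(H)+1)$-bounded.
\end{lem}
\begin{proof}
Let $\gamma:=\Delta(H)+1$. Every vertex of an element $C\in\C$ is adjacent in $G\times H$ to another vertex of $C$. Let $Q=A_1\times A_2$ be an occupied box, with $a_i=\tau(A_i)$ and $s_i=|N(A_i)|$. Then $A_2$ is connected with at least two vertices, so $|A_2|\leq\gamma a_2$. Let $X$ be a vertex cover of $G[A_1]$ of size $a_1$.

The set $X\times A_2$ hits $\C[Q]$, giving (B3). For (B2), use the hitting set $S\times A_2$ if $i=1$, and $X\times N[S]$ if $i=2$. For (B1), let $Y:=N[N(A_2)]$ and
\[W:=\big(N(A_1)\times(A_2\cup Y)\big)\cup(X\times Y).\]
Since $|Y|\leq\gamma s_2$, we have $|W|\leq\gamma(s_1a_2+s_1s_2+a_1s_2)$. It remains to show that $W$ meets each $C\in\C\setminus\C[Q]$. By \eqref{Boundary}, $C$ has a vertex $(x,y)\in(N[A_1]\times N[A_2])\setminus Q$. If $x\in N(A_1)$, then $(x,y)\in W$. Otherwise $x\in A_1$ and $y\in N(A_2)$. Let $(x',y')\in C$ be adjacent to $(x,y)$ in $G\times H$. Then $y,y'\in Y$, and either $x'\in N(A_1)$ or one of $x,x'$ is in $X$. So one of these two vertices is in $W$.
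\end{proof}

\begin{thm}\label{Direct}
Let $G$ and $H$ be graphs that each have an edge, and let $\Delta:=\min\{\Delta(G),\Delta(H)\}$. Then
\[\tfrac1{144}\max\{\Lambda_\tau(G,H),\ \tw(G)\tw(H)\}-1\leq\tw(G\times H)\leq24(\Delta+1)\Lambda_\tau(G,H).\]
\end{thm}
\begin{proof}
Brambles consisting of a single edge show that $\Lambda_\tau(G,H)\geq1$. So brambles $\A,\B$ attaining $\Lambda_\tau(G,H)$ have $\tau(\A),\tau(\B)\geq1$. For the lower bound, apply Lemma~\ref{DirectLower} to these brambles, and also to those given by Lemma~\ref{NoSingletons}. For the upper bound, assume by symmetry that $\Delta=\Delta(H)$. Apply Lemma~\ref{NoSingletons} to $G\times H$, followed by Lemmas~\ref{DirectUpper} and~\ref{Upper}.
\end{proof}

The factor $\Delta+1$ has the right order: for $G=H=K_{1,\Delta}$ we have $\Lambda_\tau(G,H)=1$ and $\tw(G\times H)=\Delta$. Since $K_{\Delta,\Delta}\subseteq G\times H$ always holds, Theorem~\ref{Direct} shows that $\tw(G\times H)$ lies between $\Omega(\Phi)$ and $O(\Phi^2)$, where $\Phi:=\Delta+\Lambda_\tau(G,H)$. Taking $H=K_2$ shows that $\tw(G)$ and $\tw(G\times K_2)$ are linearly tied, whereas \cite{HW} gives a polynomial tie. We claim no novelty for this special case, which is a statement about covering graphs; compare \cite{CFHPT}.

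Three problems remain open. Can $\tw(G\times H)$ be determined up to a constant factor when both factors have large degree? Is there an analogue of Theorem~\ref{Main} for pathwidth? Finally, what are the best constants in Theorem~\ref{Compare}? We have shown that they lie in $(2,4]$ for treewidth and in $(2,3]$ for pathwidth.

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}
\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6(4):639--658, 2012.
\bibitem{CFHPT} S.~Chaplick, J.~Fiala, P.~van 't Hof, D.~Paulusma and M.~Tesa\v{r}. Locally constrained homomorphisms on graphs of bounded treewidth and bounded degree. arXiv:1408.6676, 2014.
\bibitem{DM} A.~L.~Dulmage and N.~S.~Mendelsohn. Coverings of bipartite graphs. \emph{Canad. J. Math.} 10:517--534, 1958.
\bibitem{HW} R.~Hickingbotham and D.~R.~Wood. Structural properties of graph products. arXiv:2110.00721, 2021.
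\bibitem{Kaul} R.~Kaul. Treewidth of products of graphs with high treewidth. arXiv:2607.16778, 2026.
\bibitem{KOY} K.~Kozawa, Y.~Otachi and K.~Yamazaki. Lower bounds for treewidth of product graphs. \emph{Discrete Appl. Math.} 162:251--258, 2014.
\bibitem{Reed} B.~A.~Reed. Tree width and tangles: a new connectivity measure and some applications. In \emph{Surveys in Combinatorics}, pp.~87--162. Cambridge Univ. Press, 1997.
\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors.~II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7(3):309--322, 1986.
\bibitem{ST} P.~D.~Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58(1):22--33, 1993.
\bibitem{Wood} D.~R.~Wood. Treewidth of cartesian products of highly connected graphs. \emph{J. Graph Theory} 73(3):318--321, 2013.
\bibitem{ZY} Z.~Zhang and R.~W.~Yeung. On characterization of entropy function via information inequalities. \emph{IEEE Trans. Inform. Theory} 44(4):1440--1452, 1998.
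\end{thebibliography}}
\end{document}
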